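\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title[A converse to the parabolic concavity principle]{A converse to the concavity principle\\ for semilinear heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K58, 35K20, 35E10, 35B09, 26B25}

\begin{document}

\begin{abstract}
We determine the nonlinearities $f$ for which the Cauchy--Dirichlet problems
$$u_t-\Delta u=\mu u+f(u),\qquad \mu\in\R,$$
on convex domains turn log-concave data into solutions with convex superlevel sets. It has been known since the work of Lions and Korevaar that concavity of $\sigma\mapsto e^{-\sigma}f(e^\sigma)$ is sufficient. We prove that, in every dimension $n\ge2$, it is necessary. If it fails, then for a suitable $\mu$ smooth log-concave data produce superlevel sets with arbitrarily many components. One can take $\mu=0$ for the Fujita, saturable, bistable and sine nonlinearities.

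We also answer in the negative a question of Gallo, Moraschi and Squassina on $u_t-\Delta u=u^q$, $0\le q<1$. The power concavity that holds for zero initial datum can be destroyed, together with the connectedness of the superlevel sets, by an arbitrarily small power concave stationary subsolution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Brascamp and Lieb \cite{BL} proved that the Dirichlet heat flow on a convex domain preserves log-concavity. Soon afterwards Lions \cite{Lions} and Korevaar \cite{Kor} considered the semilinear problem
\begin{equation}\label{P}
\begin{cases}
u_t-\Delta u=f(u)&\text{in }\Omega\times(0,T],\\
u=0&\text{on }\partial\Omega\times(0,T],\\
u=u_0&\text{on }\Omega\times\{0\},
\end{cases}
\end{equation}
with $\Omega\subset\R^n$ bounded and convex. Their work, refined by Greco and Kawohl \cite{GK}, leads to the condition
\begin{equation}\label{K}
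G(\sigma):=e^{-\sigma}f(e^\sigma)\quad\text{is concave on }\R,
\end{equation}
under which $u(\cdot,t)$ is log-concave whenever $u_0$ is. Weighted and quantitative concavity principles have recently been studied by Gallo, Moraschi and Squassina \cite{GMS}.

Log-concavity is mainly a means of proving something weaker and more geometric: the sets $\{u(\cdot,t)>\ell\}$ are convex, so that the solution has a single peak. Condition \eqref{K} is tied to the logarithm, while convexity of level sets is not. One may therefore hope that the latter holds for many more equations. In the elliptic case Lions conjectured that it holds for every $f$. Hamel, Nadirashvili and Sire \cite{HNS} disproved this with a specially chosen nonlinearity, and Zhang \cite{Zh} gave counterexamples among stable solutions; see the survey \cite{Zh2}.

In the parabolic case, sharpness has mostly been studied by varying the class of data. Ishige and Salani \cite{IS08} showed that the heat flow does not preserve quasi-concavity. Ishige, Salani and Takatsu \cite{IST} characterized the generalized concavities that it does preserve, and found necessary conditions for a concavity to be preserved by a nonlinear flow. A result in the opposite direction, eventual log-concavity for the Fisher--KPP equation, is due to Liang and Zhen \cite{LZ}.

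Here we keep the data log-concave, ask only for convex (or merely connected) superlevel sets, and look for the equations that provide them. We show that the hope expressed above is unfounded.

\smallskip
\textbf{Notation.} A positive function is \emph{log-concave} if its logarithm is concave, and \emph{$\alpha$-concave}, $\alpha>0$, if its $\alpha$-th power is concave. Except in Theorem \ref{thm:data} we assume
\begin{equation}\label{F}
f\in C^{1,\gamma}_{\rm loc}([0,\infty))\cap C^2((0,\infty))\ \text{ for some }\gamma\in(0,1],\qquad f(0)=0.
\end{equation}

\begin{definition}\label{def:split}
We say that $f$ \emph{splits level sets} if, for all $n\ge2$ and $k\ge2$, there exist
\begin{itemize}
\item a smooth, bounded, strongly convex domain $\Omega\subset\R^n$,
\item a log-concave $u_0\in C^\infty(\overline\Omega)$, vanishing on $\partial\Omega$ with positive inner normal derivative,
\item numbers $T,\ell>0$,
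\end{itemize}
such that \eqref{P} has a solution $u\in C^{2,1}(\overline\Omega\times[0,T])$ and $\{u(\cdot,T)>\ell\}$ has at least $k$ connected components.
\end{definition}

Adding a linear term $\mu s$ to $f$ does not affect \eqref{K}. We therefore consider these nonlinearities together.

\begin{theorem}[Converse of the concavity principle]\label{thm:main}
Let $f$ satisfy \eqref{F} and let $n\ge2$. Consider all solutions of
$$u_t-\Delta u=\mu u+f(u),\qquad\mu\in\R,$$
on bounded convex domains of $\R^n$, with zero boundary values and bounded log-concave initial data. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $f$ satisfies \eqref{K};
\item all these solutions are log-concave at each time;
\item all their superlevel sets are convex at each time;
\item the number of components of these sets is bounded by a constant depending only on $f$ and $n$.
\end{enumerate}
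More precisely, if \eqref{K} fails, there is $\mu\in\R$ such that $\mu s+f(s)$ splits level sets.
\end{theorem}

Theorem \ref{thm:main} is deduced from two criteria for a single equation.

\begin{theorem}[Superlinear and monostable equations]\label{thm:crit}
Let $f$ satisfy \eqref{F} and one of the following:
\begin{enumerate}[label=(\roman*)]
\item for some $s_1>0$, the function $f(s)-f'(0)s$ is nonnegative and not identically zero on $[0,s_1]$;
\item for some $s_*>0$ we have $f>0$ on $(0,s_*)$, $f(s_*)=0$, $f'(s_*)<0$ and $s_*f''(s_*)>f'(s_*)$.
\end{enumerate}
Then $f$ splits level sets. In case (ii) the data can be taken with values in $[0,s_*)$.
\end{theorem}

Case (i) contains the Fujita nonlinearities $s^p$ with $p>1$, the bistable cubic $s(s-a)(1-s)$ with $0<a<1$, and
\begin{equation}\label{four}
\frac{s^2}{1+s},\qquad s\log(1+s),\qquad \frac{s^{1+q}}{1+s^q},\qquad s\log^q(1+s)\qquad(0<q<1).
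\end{equation}
It also shows that if $f(s)/s$ is nondecreasing, then \eqref{P} always produces convex superlevel sets from log-concave data only when $f$ is linear.

Case (ii) contains nonlinearities that are concave on $[0,s_*]$, such as $\sin s$ and $\frac{\lambda s}{1+s}-s$ with $\lambda>2$. It also contains $\lambda se^{-s}-s$ with $\lambda>e$. In contrast, $s-s^2$ and $s-s^3$ satisfy \eqref{K}.

Our last result concerns the sources $u^q$, $0\le q<1$. For zero initial datum the positive solution is $\frac{1-q}2$-concave, even jointly in $(x,\sqrt t)$; see \cite{IS14} and \cite[Theorem 1.3]{GMS}. In \cite[Remark 5.26]{GMS} the case of nonzero data is posed as an open problem. The data considered there are $\alpha$-concave stationary subsolutions, bounded below by a multiple of the distance to the boundary. We show that no concavity survives.

\begin{theorem}[Nonzero initial data]\label{thm:data}
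Let $q\in[0,1)$, $\alpha\in(0,1-q)$ and $k\ge2$. There are a smooth bounded convex domain $\Omega\subset\R^2$ and an $\alpha$-concave $u_0\in C^\infty(\overline\Omega)$, with arbitrarily small $C^2$ norm, such that
$$u_0=0\ \text{ on }\partial\Omega,\qquad u_0\ge c\,\operatorname{dist}(\cdot,\partial\Omega)\ \text{ for some }c>0,\qquad-\Delta u_0\le u_0^q\ \text{ in }\Omega,$$
and with the following property. The solution of \eqref{P} with $f(s)=s^q$ is nondecreasing in time, and some superlevel set of $u(\cdot,1)$ has at least $k$ components.
\end{theorem}

Section \ref{sec:rem} contains comments on the statements and the proofs. In Section \ref{sec:prel} we recall the sufficiency of \eqref{K} and reduce the construction of examples to one space dimension. Theorems \ref{thm:crit} and \ref{thm:main} are proved in Section \ref{sec:split}, and Theorem \ref{thm:data} in Section \ref{sec:data}. Appendix \ref{app} contains a comparison principle for the non-Lipschitz equation.

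\section{Some remarks on the theorems}\label{sec:rem}

\begin{remark}[On Theorem \ref{thm:main}]
\leavevmode
\begin{itemize}
\item The implication (a)$\Rightarrow$(b) is classical, and (b)$\Rightarrow$(a) is in the spirit of the necessary conditions of \cite{IST}. What is new is that (c), and even (d), implies (a).
\item For the linear equation, a loss of log-concavity can be turned into a loss of quasi-concavity by multiplying the solution by an exponential solution in an additional variable. This is not possible for a nonlinear equation.
\item The assumption $n\ge2$ is needed, since in one dimension the number of peaks cannot increase \cite{Mat}.
\item We do not know whether \eqref{K} is necessary when $\mu=0$ is prescribed. For a fixed equation we prove only Theorem \ref{thm:crit}. We make no claim about the stationary problem.
\end{itemize}
\end{remark}

\begin{remark}[On Theorem \ref{thm:crit}]
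Theorem 1.1 of \cite{GMS}, in its arXiv version, states that log-concavity is preserved for the four nonlinearities in \eqref{four}. Our examples satisfy all its hypotheses, so those four cases do not hold. The reason is that \cite[Corollary 5.3]{GMS} assumes $f(s)/s$ to be concave in $s$, whereas its proof needs concavity in $\log s$. The statements of \cite{GMS} for $f(s)=s$, for $f(s)=s\log s$ with constant weight, and for the logistic model are not affected.
\end{remark}

\begin{remark}[On Theorem \ref{thm:data}]
All the exponents considered in \cite[Section 5.2]{GMS} for this equation are smaller than $1-q$. A disconnected superlevel set also rules out space-time concavity under any change of the time variable. We do not treat $\alpha\ge1-q$.
\end{remark}

\begin{remark}[On the proofs]
All the domains are strips of slowly varying width. This device was used for elliptic equations by Wang \cite{Wang} and Zhang \cite{Zh}. In those papers the defect of convexity comes from the dependence of a one-dimensional solution on the width. Here the width is instead a free parameter that exposes a defect created by $f$, however small that defect is.

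Let the initial amplitude $e^y$ vary slowly along the strip. We find regimes in which the height of the solution at a late time is, up to an increasing change of scale, approximately $\Phi(y)+V(y)$. The function $\Phi$ is determined by $f$ and is strictly convex on an interval. The function $V$ is an \emph{arbitrary} concave function, produced by a very small concave perturbation of the width. If $-V$ is a polygon inscribed in the graph of $\Phi$, each vertex becomes a peak.

The first regime is decay to zero in a narrow strip. The second is relaxation to a stable state in a wide strip, observed at the time when the transient and the influence of the walls are comparable.
\end{remark}

\section{Preliminaries}\label{sec:prel}

\subsection{On parabolic equations}

Let $S(t)$ be the Dirichlet heat semigroup of the domain in use. Under \eqref{F}, solutions with bounded nonnegative data are understood in the mild sense. They are unique, classical for $t>0$, and obey the comparison principle. We extend $f$ linearly to $s<0$. Note that $G\in C^2(\R)$, $G(-\infty)=f'(0)$, and
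\begin{equation}\label{Gdecay}
|G(\sigma)-f'(0)|+|G'(\sigma)|\le Ce^{\gamma\sigma}\quad\text{on each half-line }(-\infty,\sigma_1].
\end{equation}
We use the theorem of \cite{BL} in this form: on a bounded convex domain, $S(t)$ maps bounded log-concave functions to log-concave functions. For completeness we recall the known sufficiency of \eqref{K}.

\begin{proposition}[\cite{Lions,Kor,GK}]\label{prop:suff}
If \eqref{F} and \eqref{K} hold, then \eqref{P} preserves log-concavity.
\end{proposition}

\begin{proof}
Being concave and bounded at $-\infty$, $G$ is nonincreasing. So $f(s)\le f'(0)s$, and on a bounded time interval we may regard $f$ as globally Lipschitz. The flow $\Sigma_t$ of $\dot\sigma=G(\sigma)$ satisfies
$$\Sigma_t'>0,\qquad \Sigma_t''=\Sigma_t'\int_0^tG''(\Sigma_\tau)\Sigma_\tau'\,d\tau\le0.$$
Hence the flow $X_t$ of $\dot s=f(s)$ preserves log-concavity. By the Lie--Trotter formula, $u(\cdot,t)$ is the $L^2$ limit of the log-concave functions $(S(t/j)X_{t/j})^ju_0$.
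\end{proof}

A parabolic rescaling replaces $f$ by $\eps f$, for any $\eps>0$. Thus, to find an example with given $n$ and $k$, we may multiply $f$ by a positive constant depending on $k$.

\subsection{Slowly varying strips}

Let $J=[a,b]$, let $w:J\to(0,\infty)$ be continuous and concave, and set $\bar w=\max w$. Let $g\ge0$ be continuous, even and concave on $[-\bar w,\bar w]$, with $g(0)>0$. For $y\in J$ and $0<\omega\le\bar w$, denote by $v(x,t;y,\omega)$ the solution of
\begin{equation}\label{1D}
v_t-v_{xx}=f(v)\ \text{ for }|x|<\omega,\qquad v(\pm\omega,t)=0,\qquad v(x,0)=e^yg(x).
\end{equation}
By reflection, $v$ is even and nonincreasing in $|x|$. By rescaling the interval, $v(0,T;y,\omega)$ is continuous in $(y,\omega)$.

\begin{lemma}[Reduction to one dimension]\label{lem:strip}
Assume that $v(\cdot,\cdot\,;b,\bar w)$ exists on $[0,T]$, and set
$$m(y):=v(0,T;y,w(y)).$$
Suppose that there are points $a<y_1<\dots<y_{2k-1}<b$ with
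\begin{equation}\label{osc}
\min_{j\text{ odd}}m(y_j)>\max_{j\text{ even}}m(y_j).
\end{equation}
Then, for every $n\ge2$, there is an example as in Definition \ref{def:split} with at least $k$ components and with $u_0\le e^bg(0)$.
\end{lemma}

\begin{proof}
All solutions below will be dominated by $v(\cdot,\cdot\,;b,\bar w)$, whose supremum we call $M$. So we may assume that $f$ has a global Lipschitz constant $L$. Fix $\ell$ strictly between the two sides of \eqref{osc}.

For $\delta>0$ let
$$\Omega_\delta=\{(x,z)\in\R\times\R^{n-1}:\ a<\delta z_1<b,\ |x|<w(\delta z_1),\ |\delta z_i|<1\text{ for }i\ge2\},$$
and let $u$ be the solution with datum $u_0=e^{\delta z_1}g(x)$. The domain is convex and the datum is log-concave.

Fix $j$ and a small $\eta>0$. Let $\omega_-$ and $\omega_+$ be the minimum and maximum of $w$ on $[y_j-\eta,y_j+\eta]$, and let $v^\pm=v(\cdot,\cdot\,;y_j\pm\eta,\omega_\pm)$. Put $R=\eta/\delta$, $z^j=(y_j/\delta,0,\dots,0)$ and
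$$h_i=Me^{(L+1)t}\,\frac{\cosh(z_i-z_i^j)}{\cosh R},\qquad\text{so that}\qquad(\partial_t-\Delta)h_i=Lh_i.$$
The comparison principle gives
\begin{align*}
u&\le v^++h_1&&\text{in }\Omega_\delta\cap\{|z_1-z_1^j|<R\},\\
u&\ge v^--\textstyle\sum_ih_i&&\text{in }\{|x|<\omega_-,\ |z_i-z_i^j|<R\text{ for all }i\}.
\end{align*}
Choose first $\eta$ and then $\delta$ small. We obtain
\begin{equation}\label{sep}
u(0,z^j,T)>\ell\quad(j\text{ odd}),\qquad\sup_{\{z_1=z_1^j\}}u(\cdot,T)<\ell\quad(j\text{ even}).
\end{equation}
The hyperplanes with $j$ even separate the $k$ points with $j$ odd. So $\{u(\cdot,T)>\ell\}$ has at least $k$ components.

It remains to regularize. Exhaust $\Omega_\delta$ by an increasing sequence of smooth strongly convex domains. The corresponding solutions increase to $u$, so \eqref{sep} holds in one of these domains, say $\Omega$.

In $\Omega$, replace $u_0$ by $S(\tau)u_0$. This function is log-concave and smooth on $\overline\Omega$. It vanishes on $\partial\Omega$ together with its Laplacian, and has positive inner normal derivative by Hopf's lemma. It lies below $e^bg$, because $g$ is concave. As $\tau\to0$ the data converge in $L^2$, so the solutions converge uniformly at time $T$, and \eqref{sep} persists for small $\tau$. The first compatibility condition holds because $f(0)=0$. Schauder theory then gives $u\in C^{2,1}(\overline\Omega\times[0,T])$.
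\end{proof}

We shall obtain \eqref{osc} from the following observation.

\begin{lemma}[Inscribed polygons]\label{lem:poly}
Let $\Phi$ be strictly convex on $J$, and let $y_1<\dots<y_{2k-1}$ be interior points, $k\ge2$. There is a continuous concave $V\le0$ on $J$ such that $\Phi+V$ satisfies \eqref{osc} in place of $m$.
\end{lemma}

\begin{proof}
Let $P$ be the piecewise affine function that interpolates $\Phi$ at the points with odd index, extended affinely to $J$. It is convex, and $P>\Phi$ at the points with even index. Take $V=\min_JP-P$.
\end{proof}

\section{Splitting of level sets}\label{sec:split}

\subsection{Superlinear nonlinearities}

\begin{proof}[Proof of Theorem \ref{thm:crit} (i)]
Set $c=f'(0)$, $R=G-c$, $\lambda=\pi^2/4$ and $\varphi(x)=\cos(\pi x/2)$. Note that $\int_{-1}^1\varphi^2=1$. Define
$$\Phi(y)=\int_0^\infty\!\!\int_{-1}^1R(y-\lambda t+\log\varphi)\,\varphi^2\,dx\,dt=\frac1\lambda\int_{-\infty}^y\int_{-1}^1R(\sigma+\log\varphi)\,\varphi^2\,dx\,d\sigma .$$
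By \eqref{Gdecay}, $\Phi\in C^2(\R)$ and $\Phi(-\infty)=0$. By hypothesis $\Phi(\log s_1)>0$. A concave function that is bounded at $-\infty$ is nonincreasing, so $\Phi$ is not concave. Hence $\Phi''>0$ on some interval $J=[a,b]$.

Take $y_j$ and $V$ as in Lemma \ref{lem:poly}. We apply Lemma \ref{lem:strip} to the nonlinearity $\eps f$, with
$$g=\varphi,\qquad T=\eps^{-2},\qquad w(y)=1+\frac{\eps^2}{2\lambda}\big(a-y+\eps V(y)\big).$$
The function $w$ is concave and $w\le1$. For small $\eps$, the function $e^{b-\lambda t/2}\varphi$ is a supersolution of \eqref{1D} for all $y\in J$ and $\omega\le1$. So these solutions are global and, by \eqref{Gdecay},
\begin{equation}\label{Rsmall}
|R(\log v)|\le Ce^{-\gamma\lambda t/2}.
\end{equation}

Fix $y\in J$ and write $w=w(y)$ and $\varphi_w(x)=\varphi(x/w)$. Let $Q(t)=e^{\lambda t/w^2}S(t)$, acting on $L^\infty(-w,w)$. The operators $Q(t)$ are uniformly bounded and fix $\varphi_w$. By eigenfunction expansion,
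\begin{equation}\label{proj}
(Q(t)h)(0)\longrightarrow\frac1w\int_{-w}^wh\varphi_w\,dx\qquad\text{as }t\to\infty,
\end{equation}
uniformly for $\|h\|_\infty\le1$ and $w\in[\frac12,1]$.

Put $\kappa=\lambda/w^2-\eps c$ and $\tilde v=e^{\kappa t}v$. Duhamel's formula reads
\begin{equation}\label{duh}
\tilde v(t)=Q(t)(e^y\varphi)+\eps\int_0^tQ(t-\tau)\big[\tilde v\,R(\log v)\big](\tau)\,d\tau .
\end{equation}
The first term equals $e^y\varphi_w+O(\eps^2)$. By \eqref{Rsmall} and Gronwall's lemma, $\tilde v$ is bounded uniformly in $t$ and $\eps$. Then \eqref{duh} gives $\tilde v=e^y\varphi_w+O(\eps)$, uniformly in $x$ and $t$.

Evaluate \eqref{duh} at $x=0$, $t=T$. For fixed $\tau$, by \eqref{proj}, the integrand converges as $\eps\to0$ to
$$e^y\int_{-1}^1R(y-\lambda\tau+\log\varphi)\,\varphi^2\,dx.$$
By \eqref{Rsmall} it is dominated by $Ce^{-\gamma\lambda\tau/2}$. Therefore
$$\tilde v(0,T)=e^y\big(1+\eps\Phi(y)+o(\eps)\big).$$
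On the other hand $\lambda T/w^2=\lambda T-(a-y+\eps V(y))+O(\eps^2)$. Consequently
$$\log m(y)=a-(\lambda-\eps c)T+\eps\big(\Phi(y)+V(y)\big)+o(\eps).$$
Thus \eqref{osc} holds for small $\eps$, and Lemma \ref{lem:strip} applies.
\end{proof}

\subsection{Monostable nonlinearities}

Assume (ii). Rescaling $u$, $x$ and $t$, we may suppose $s_*=1$ and $f'(1)=-1$. Then
$$G(0)=0,\qquad G'(0)=-1,\qquad G''(0)=f''(1)+1>0.$$
Choose $J=[a,b]\subset(-\infty,0)$ so close to $0$ that $G'<-1$ on $[a,0)$. We take $g\equiv1$ in \eqref{1D}, so that $0\le v\le1$ for all times. We need three one-dimensional objects.

\smallskip
\emph{The transient.} For $y\in J$ let $1+\zeta(t)$ be the solution of $\dot s=f(s)$ with $s(0)=e^y$. Separating variables in $\dot\sigma=G(\sigma)$ gives
$$\Phi(y):=\lim_{t\to\infty}e^t\zeta(t)=y\exp\Big(-\int_0^y\Big(\frac1{G(\sigma)}+\frac1\sigma\Big)d\sigma\Big)<0.$$
It follows that $\Phi'=-\Phi/G$, and therefore
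\begin{equation}\label{koenigs}
\Phi''=\frac{\Phi\,(1+G')}{G^2}>0\quad\text{on }J.
\end{equation}

\emph{The boundary layer.} Let $U$ solve $U'=(2\int_U^1f)^{1/2}$ with $U(0)=0$. Then $U''+f(U)=0$, $U'>0$ on $[0,\infty)$, and $U(\infty)=1$. By the first integral, $U$ is the only stationary solution on the half-line that vanishes at $0$ and tends to $1$. Put $\beta=1-U$. Since $\beta'=-\beta(1+O(\beta))$, there is $A>0$ with
$$\beta(r)\sim U'(r)\sim Ae^{-r}\qquad\text{as }r\to\infty.$$

\emph{A barrier.} For $\nu\in[0,\frac12]$ let $\vartheta=\sqrt{1-\nu}$, and let $\Theta$ be the solution of
\begin{equation}\label{Theta}
-\Theta''-f'(U)\Theta=\nu\Theta\ \text{ on }[0,\infty),\qquad e^{\vartheta r}\Theta(r)\to1\ \text{ as }r\to\infty.
\end{equation}
The function $\theta=e^{\vartheta r}\Theta$ solves the Volterra equation
$$\theta(r)=1-\int_r^\infty\frac{1-e^{-2\vartheta(\rho-r)}}{2\vartheta}\,\big(1+f'(U(\rho))\big)\,\theta(\rho)\,d\rho,$$
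and $1+f'(U)$ is integrable. So $\theta$ depends continuously on $\nu$ in the uniform norm. For $\nu=0$ we have $\theta=e^rU'/A$, which has a positive infimum. We may therefore fix $\nu\in(0,\frac12]$ such that
\begin{equation}\label{Thetabd}
C^{-1}e^{-\vartheta r}\le\Theta(r)\le Ce^{-\vartheta r}\quad\text{for }r\ge0.
\end{equation}
Observe that $\vartheta\ge1-\frac35\nu$. In particular $\vartheta\ge\frac12$ and $\vartheta+\frac34\nu>1$.

\begin{lemma}[Transient and walls]\label{lem:wall}
Fix $y\in J$ and $\omega_0\in\R$, and let $\omega=T+\omega_0$. Then, as $T\to\infty$,
$$v(0,T;y,\omega)=1+e^{-T}\Phi(y)-2Ae^{-\omega}+o(e^{-T}).$$
\end{lemma}

\begin{proof}
Let $L$ be a Lipschitz constant for $f$ on $[0,1]$.

\smallskip
\emph{Step 1: for every $\eta>0$ there are $T_1,\omega_1$ such that}
\begin{equation}\label{close}
|v(x,t)-U(\omega-|x|)|\le\eta\qquad\text{for }t\ge T_1,\ \omega\ge\omega_1.
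\end{equation}

Let $\overline v$ be the Dirichlet solution on the half-line with datum $1$. It is nonincreasing in $t$ and lies between $U$ and $1$. Hence it converges to $U$, uniformly, as $t\to\infty$. Since $v(x,t)\le\overline v(\omega-|x|,t)$, the upper bound in \eqref{close} follows.

For the lower bound let $U_0$ solve $U_0'=(2\int_{U_0}^{e^y}f)^{1/2}$, $U_0(0)=0$, up to the point $r_0$ where it reaches $e^y$. Extend it by the constant $e^y$. This is a nondecreasing $C^1$ stationary subsolution, and $U_0\le U$.

The half-line solution $\underline v$ with datum $U_0$ is nondecreasing in both variables and lies below $U$. Its limit as $t\to\infty$ is a monotone stationary solution. The value of this limit at infinity is a zero of $f$ in $[e^y,1]$, hence equals $1$. So $\underline v\to U$, uniformly by monotonicity in $r$.

For $\omega>r_0$, let $v_0$ be the solution on $(-\omega,\omega)$ with datum $U_0(\omega-|x|)$. It is nondecreasing in $t$, and $v_0\le v$. By comparison,
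$$|v_0(x,t)-\underline v(\omega-x,t)|\le e^{(L+1)t}e^{-(x+\omega-r_0)}.$$
For fixed $t$ the right side tends to $0$ as $\omega\to\infty$, uniformly for $x\ge0$. Choose $T_1$ with $\underline v(\cdot,T_1)\ge U-\eta/2$, and then $\omega_1$ large. Since $v(\cdot,t)\ge v_0(\cdot,T_1)$ for $t\ge T_1$, we obtain \eqref{close}.

\smallskip
\emph{Step 2: an approximate solution.} By symmetry we write the estimates for $x\ge0$. Let $\beta_1=\beta(\omega-x)$ and $\beta_2=\beta(\omega+x)\le\beta_1$, and set
$$P=1+\zeta(t)-\beta_1-\beta_2,\qquad E=v-P.$$
Since $P_t-P_{xx}=f(1+\zeta)+f(1-\beta_1)+f(1-\beta_2)$, we have
$$E_t-E_{xx}-cE=\mathcal R,$$
where $c=\int_0^1f'(P+\tau E)\,d\tau$ and
\begin{align*}
\mathcal R&=f(P)-f(1+\zeta)-f(1-\beta_1)-f(1-\beta_2)\\
&=\int_0^{\zeta-\beta_2}\big[f'(1-\beta_1+s)-f'(1+s)\big]ds+\int_0^{\zeta}\big[f'(1-\beta_2+s)-f'(1+s)\big]ds .
\end{align*}
The function $f'$ is Lipschitz near $1$ and locally bounded. So, for $t$ and $\omega$ large,
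\begin{equation}\label{res}
|\mathcal R|\le C\beta_1(|\zeta|+\beta_2)\le C\big(e^{-t}e^{-(\omega-x)}+e^{-2\omega}\big).
\end{equation}
By Step 1 and the uniform continuity of $f'$ on bounded sets, we can fix $T_1$ so that, for all large $\omega$, \eqref{res} holds for $t\ge T_1$, and
\begin{equation}\label{coef}
|c-f'(1-\beta_1)|\le\nu/8\qquad\text{for }t\ge T_1.
\end{equation}
By comparison, $0\le1+\zeta-v\le e^{(L+1)t}(e^{x-\omega}+e^{-x-\omega})$. Therefore
\begin{equation}\label{bdry}
|E(x,T_1)|\le Ce^{-(\omega-x)},\qquad|E(\pm\omega,t)|\le C(e^{-t}+e^{-2\omega}),
\end{equation}
with $C$ independent of $\omega$.

\smallskip
\emph{Step 3: comparison.} Let $\Theta_1=\Theta(\omega-x)$, $\Theta_2=\Theta(\omega+x)$ and
$$B=e^{-3\nu t/4}(\Theta_1+\Theta_2).$$
By \eqref{Theta},
$$B_t-B_{xx}-cB=\Big(\frac\nu4+f'(1-\beta_1)-c\Big)B+e^{-3\nu t/4}\big(f'(1-\beta_2)-f'(1-\beta_1)\big)\Theta_2 .$$
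We have $|f'(1-\beta_2)-f'(1-\beta_1)|\le Ce^{-(\omega-x)}$. By \eqref{Thetabd} we also have $\Theta_2\le Ce^{-x}\Theta_1$. So the last term is at most $Ce^{-\omega}B$ in absolute value. Together with \eqref{coef}, this gives
$$B_t-B_{xx}-cB\ge\frac\nu{16}B\qquad\text{for }t\ge T_1\text{ and }\omega\text{ large}.$$
For $T_1\le t\le T=\omega-\omega_0$ and $\omega$ large, \eqref{Thetabd} implies
$$e^{-t}e^{-(\omega-x)}+e^{-2\omega}\le CB.$$
In view of \eqref{res} and \eqref{bdry}, the maximum principle yields $|E|\le MB$ on this time interval, with $M$ independent of $T$. In particular
$$|E(0,T)|\le Ce^{-(\vartheta+3\nu/4)T}=o(e^{-T}).$$
Since $P(0,T)=1+\zeta(T)-2\beta(\omega)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit} (ii)]
By \eqref{koenigs} we may take $y_j$ and $V$ as in Lemma \ref{lem:poly}. For $K>0$ consider the concave width
$$w(y)=T+\log\frac{2A}K+\frac{V(y)}K .$$
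By Lemma \ref{lem:wall},
$$\lim_{T\to\infty}e^T\big(m(y)-1\big)=\Phi(y)-Ke^{-V(y)/K}=\Phi(y)+V(y)-K+O(1/K).$$
Fix $K$ large, and then $T$ large. Then \eqref{osc} holds, and Lemma \ref{lem:strip} provides the example, with $u_0\le e^b<1$.
\end{proof}

\subsection{Necessity of the structure condition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:suff} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c)$\Rightarrow$(d) is clear. Suppose now that $G$ is not concave. We show that Theorem \ref{thm:crit} applies to $\mu s+f(s)$ for some $\mu$. Let
$$G_\infty=G(-\infty),\qquad\sigma_1=\sup\{\sigma:\ G\ge G_\infty\text{ on }(-\infty,\sigma]\}\in[-\infty,\infty].$$
If $G$ is not constant on $(-\infty,\sigma_1)$, then (i) holds with $\mu=0$. So assume $G=G_\infty$ on $(-\infty,\sigma_1)$, an interval which may be empty. Since $G$ is not concave, $\sigma_1<\infty$. Consider the set
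$$\mathcal E=\{\sigma:\ G'(\sigma)<0\text{ and }G(\tau)>G(\sigma)\text{ for all }\tau<\sigma\}.$$

We first check that $\inf\mathcal E=\sigma_1$. Clearly $\mathcal E\subset[\sigma_1,\infty)$. By the definition of $\sigma_1$ there are points $\tau\downarrow\sigma_1$ with $G(\tau)<G_\infty$. By Sard's lemma, $G$ has a regular value in $(G(\tau),G_\infty)$. The first point where $G$ takes this value is smaller than $\tau$ and belongs to $\mathcal E$.

Next, suppose that $G''\le0$ on $\mathcal E$. Let $\sigma\in\mathcal E$, and let $[\sigma,\sigma_2)$ be the maximal interval to its right on which $G'<0$. This interval is contained in $\mathcal E$. So $G'\le G'(\sigma)<0$ on it, which forces $\sigma_2=\infty$. Letting $\sigma\downarrow\sigma_1$, we find that $G$ is concave on $(\sigma_1,\infty)$. As $G$ is $C^1$ and constant to the left of $\sigma_1$, it is concave on $\R$. This is a contradiction.

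Hence there is $\sigma_*\in\mathcal E$ with $G''(\sigma_*)>0$. Put
$$s_*=e^{\sigma_*},\qquad\mu=-G(\sigma_*),\qquad f_\mu(s)=\mu s+f(s).$$
Then $f_\mu>0$ on $(0,s_*)$ and $f_\mu(s_*)=0$. Moreover
$$f_\mu'(s_*)=G'(\sigma_*)<0,\qquad s_*f_\mu''(s_*)-f_\mu'(s_*)=G''(\sigma_*)>0.$$
So (ii) holds for $f_\mu$. In both cases some $\mu s+f(s)$ splits level sets, and (d) fails.
\end{proof}

\section{Nonzero data for the torsion and Lane--Emden problems}\label{sec:data}

In this section $f(s)=s^q$, with $s^0=1$, and $p:=1-q$. Positive solutions are unique and ordered, by Lemma \ref{lem:comp}.

Let $Z$ be the positive solution on $(-1,1)$ with zero initial and boundary values (for its existence see \cite[Remark 3.1]{GMS}). The corresponding solution on $(-\omega,\omega)$ is
$$Z_\omega(x,t)=\omega^{2/p}Z(x/\omega,t/\omega^2).$$
By reflection, $Z_\omega(x,t)\le Z_\omega(0,t)$. Set $\ell=Z(0,1)$. Fix a continuous function $0\le\xi\le1$, not identically zero, supported in $[-\frac12,\frac12]$.

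\begin{lemma}\label{lem:Z}
Let $\omega\in[2^{-1/2},1]$. With constants $c,C>0$ depending only on $q$ and $\xi$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item $c(1-\omega)\le\ell-Z_\omega(0,1)\le C(1-\omega)$.
\item If $v$ is the positive solution on $(-\omega,\omega)$ with datum $\tau^{1/p}\xi$, $\tau>0$, then
$$v(0,1)\ge Z_\omega(0,1)+c\tau.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The upper bound in (i) follows from the scaling formula, since $t\mapsto Z(0,t)$ is $C^1$ for $t>0$. For the lower bound, $Z-Z_\omega$ is a nonnegative supersolution of the heat equation on $(-\omega,\omega)$. By Hopf's lemma its boundary values satisfy $Z(\pm\omega,t)\ge c(1-\omega)$ for $t\in[\frac12,1]$. The claim follows.

For (ii), comparison gives $Z_\omega\le v\le(pt+\tau)^{1/p}$. By concavity of $s^q$, the difference $D=v-Z_\omega$ satisfies
$$D_t-D_{xx}\ge qv^{-p}D\ge\frac q{pt+\tau}\,D.$$
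Hence
$$D(0,1)\ge\Big(\frac{p+\tau}\tau\Big)^{q/p}\tau^{1/p}\,(S(1)\xi)(0)\ge c\,\tau.\qedhere$$
\end{proof}

Thus a small datum of height $h$ raises the solution at time $1$ by about $h^p$. This is a convex function of $h^\alpha$ when $\alpha<p$, and it plays the role of $\Phi$.

\begin{proof}[Proof of Theorem \ref{thm:data}]
\emph{Step 1: domain and datum.} Let $I\Subset(0,1)$ be an open interval, let $[\rho_-,\rho_+]\subset I$, and let $P>0$ be smooth and convex on $\overline I$. They will be chosen in Step 3. We then take $\theta>0$ small, and finally $\delta>0$ small.

Set $W=1-\theta^pP$. For small $\theta$ we have $\frac12\le W\le1$ and $|W'|+|W''|\le1$. Fix a smooth convex function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi(1)=1$. Define
$$d(x,y)=W(\delta y)-x^2-\chi(y-\rho_+/\delta)-\chi(\rho_-/\delta-y),\qquad\Omega=\{\delta y\in I,\ d>0\}.$$
The function $d$ is concave. For small $\delta$, the arguments of $\chi$ are at most $1$ on $\overline\Omega$, and $d$ has first and second derivatives bounded by an absolute constant $C_0$.

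Where $0\le d\le\frac14$, either $x^2\ge\frac18$ or one of the terms $\chi$ is at least $\frac18$. Since $\chi'\ge\chi$ on $[0,1]$, we get $|\nabla d|\ge\frac1{16}$ there. In particular $\Omega$ is smooth, bounded and convex.

Choose a smooth function $\Gamma$ on $[0,1]$ such that $\Gamma(s)=s+Ks^2$ near $0$, with $K=256(C_0+1)$, and such that $\Gamma^\alpha$ is concave and nondecreasing. This is possible because $(s+Ks^2)^\alpha$ is concave and increasing near $0$, as $\alpha<1$. Put
$$\psi=(\delta y)^{1/\alpha},\qquad N=\Gamma(d)\Big(1+\frac{\Gamma(d)^2}{\psi^2}\Big)^{-1/2},\qquad u_0=\theta N.$$
Then $N\in C^\infty(\overline\Omega)$, with $C^2$ norm bounded independently of $\theta$ and $\delta$. Also $N=0$ on $\partial\Omega$, and $N$ is bounded below by a multiple of $d$, hence of $\operatorname{dist}(\cdot,\partial\Omega)$.

We have
$$N^\alpha=\big((\Gamma(d)^\alpha)^{-2/\alpha}+(\delta y)^{-2/\alpha}\big)^{-\alpha/2}.$$
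This is a concave increasing function of two positive concave functions. So $u_0$ is $\alpha$-concave.

As $d\to0$,
$$\Delta N=2K|\nabla d|^2+\Delta d+O(d),$$
uniformly in $\theta$ and $\delta$. Hence $\Delta N\ge0$ on $\{d\le d_0\}$, for some $d_0>0$ independent of $\theta$ and $\delta$. On $\{d\ge d_0\}$, $N$ is bounded below and $\Delta N$ is bounded. Since $q<1$, it follows that $-\Delta u_0\le u_0^q$ in $\Omega$ for small $\theta$. By Lemma \ref{lem:comp}, the solution $u$ satisfies $u\ge u_0$ and is nondecreasing in time.

Finally, there is $c_1\in(0,1)$, depending only on $\Gamma$, such that
\begin{equation}\label{databd}
c_1\theta\psi\,\xi(x)\le u_0\le\theta\psi\qquad\text{in }\Omega\cap\{\rho_-\le\delta y\le\rho_+\}.
\end{equation}

\smallskip
\emph{Step 2: the limit $\delta\to0$.} Let $\kappa=p/\alpha>1$. We claim that, for $\rho\in(\rho_-,\rho_+)$,
\begin{align}
\liminf_{\delta\to0}u(0,\rho/\delta,1)&\ge\ell+\theta^p\big(c_2\rho^\kappa-C_2P(\rho)\big),\label{low}\\
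\limsup_{\delta\to0}\ \sup_xu(x,\rho/\delta,1)&\le\ell+\theta^p\big(C_2\rho^\kappa-c_2P(\rho)\big),\label{up}
\end{align}
where $c_2,C_2>0$ depend only on $q$, $\alpha$ and the fixed functions $\xi$, $\Gamma$.

Consider the window $|\delta y-\rho|<\eta$, and let $\omega_\mp$ be the infimum and supremum of $\sqrt W$ on it. For $t\le1$, comparison with the ordinary differential equation bounds all our solutions by $M=2^{1/p}$. Let
$$h=Me^t\,\frac{\cosh(y-\rho/\delta)}{\cosh(\eta/\delta)},$$
which solves the heat equation. By \eqref{databd} and Lemma \ref{lem:comp}, in the part of $\Omega$ inside the window,
$$u^p\le Z_{\omega_+}^p+\big(\theta(\rho+\eta)^{1/\alpha}+h\big)^p.$$
Let $v$ be the solution on $(-\omega_-,\omega_-)$ with datum $c_1\theta(\rho-\eta)^{1/\alpha}\xi$. The same lemma gives
$$v^p\le u^p+h^p\qquad\text{in }\{|x|<\omega_-,\ |\delta y-\rho|<\eta\}.$$
On $y=\rho/\delta$ we have $h\to0$ as $\delta\to0$. Apply Lemma \ref{lem:Z}, let $\eta\to0$, and use
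$$\tfrac12\theta^pP\le1-\sqrt W\le\theta^pP.$$
This proves \eqref{low} and \eqref{up}.

\smallskip
\emph{Step 3: choice of $P$.} For $\Lambda>1$ let $P$ be the convex piecewise affine function on $(0,1]$ that agrees with $\frac{c_2}{2C_2}\rho^\kappa$ at the points $\rho=\Lambda^{-j}$, $j\ge0$. At these points the right side of \eqref{low} exceeds $\ell$.

At $\rho=\Lambda^{-j-1/2}$ we have
$$\frac{P(\rho)}{\rho^\kappa}\ge\frac{c_2}{2C_2}\,\Lambda^{\kappa/2}\big(\Lambda^{-1/2}-\Lambda^{-1}\big).$$
Since $\kappa>1$, we can fix $\Lambda$ so large that this exceeds $C_2/c_2$. At these points the right side of \eqref{up} is then smaller than $\ell$.

Choose $\rho_\pm$ and $I$ so that $[\Lambda^{-k},\Lambda^{-1}]\subset(\rho_-,\rho_+)$. Mollify $P$ on $\overline I$, keeping the finitely many strict inequalities just obtained. Now take $\theta$ as small as required, and then $\delta$ small. We get
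$$u(0,\Lambda^{-j}/\delta,1)>\ell\quad(1\le j\le k),\qquad\sup_xu(x,\Lambda^{-j-1/2}/\delta,1)<\ell\quad(1\le j\le k-1).$$
Hence $\{u(\cdot,1)>\ell\}$ has at least $k$ components.
\end{proof}

\appendix

\section{A comparison principle}\label{app}

\begin{lemma}\label{lem:comp}
Let $q\in[0,1)$ and $p=1-q$, and let $D$ be a bounded open set. Let $u_1,u_2,h\ge0$ be continuous on $\overline D\times[0,T]$ and of class $C^{2,1}$ in $D\times(0,T]$. Assume that, in $D\times(0,T]$,
$$u_2>0,\qquad(\partial_t-\Delta)u_1\le u_1^q,\qquad(\partial_t-\Delta)u_2\ge u_2^q,\qquad(\partial_t-\Delta)h\ge0.$$
If $u_1^p\le u_2^p+h^p$ on the parabolic boundary, then the same inequality holds everywhere.
\end{lemma}

\begin{proof}
Adding a constant to $h$ and passing to the limit, we may assume $h>0$. Put
$$\mathcal Nz=z_t-\Delta z-\frac qp\,\frac{|\nabla z|^2}z .$$
Then $\mathcal N(u_1^p)\le p$ where $u_1>0$, while $\mathcal N(u_2^p)\ge p$ and $\mathcal N(h^p)\ge0$. The function $(\xi,z)\mapsto|\xi|^2/z$ is subadditive, so $z=u_2^p+h^p$ satisfies $\mathcal Nz\ge p$.

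Suppose that, for some $\eta>0$, the function $u_1^p-z-\eta t$ has a positive maximum. It is attained in $D\times(0,T]$. At that point
$$u_1^p>z,\qquad\nabla u_1^p=\nabla z,\qquad\Delta u_1^p\le\Delta z,\qquad\partial_tu_1^p\ge z_t+\eta.$$
Hence $\mathcal N(u_1^p)\ge\mathcal Nz+\eta>p$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} H.~J. Brascamp and E.~H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

\bibitem{GMS} M. Gallo, R. Moraschi and M. Squassina, \emph{Quantitative and exact concavity principles for parabolic and elliptic equations}, arXiv:2504.09494.

\bibitem{GK} A. Greco and B. Kawohl, \emph{Log-concavity in some parabolic problems}, Electron. J. Differential Equations 1999, no.~19, 1--12.

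\bibitem{HNS} F. Hamel, N. Nadirashvili and Y. Sire, \emph{Convexity of level sets for elliptic problems in convex domains or convex rings: two counterexamples}, Amer. J. Math. 138 (2016), 499--527.

\bibitem{IS08} K. Ishige and P. Salani, \emph{Is quasi-concavity preserved by heat flow?}, Arch. Math. 90 (2008), 450--460.

\bibitem{IS14} K. Ishige and P. Salani, \emph{Parabolic power concavity and parabolic boundary value problems}, Math. Ann. 358 (2014), 1091--1117.

\bibitem{IST} K. Ishige, P. Salani and A. Takatsu, \emph{Characterization of $F$-concavity preserved by the Dirichlet heat flow}, arXiv:2207.13449.

\bibitem{Kor} N.~J. Korevaar, \emph{Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. 32 (1983), 603--614.

\bibitem{LZ} X. Liang and Z. Zhen, \emph{Whole-space eventual log-concavity and level-set geometry for the multidimensional Fisher--KPP equation}, arXiv:2610.30702.

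\bibitem{Lions} P.-L. Lions, \emph{Two geometrical properties of solutions of semilinear problems}, Applicable Anal. 12 (1981), 267--272.

\bibitem{Mat} H. Matano, \emph{Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 29 (1982), 401--441.

\bibitem{Wang} X.-J. Wang, \emph{Counterexample to the convexity of level sets of solutions to the mean curvature equation}, J. Eur. Math. Soc. 16 (2014), 1173--1182.

\bibitem{Zh} Y.~R.-Y. Zhang, \emph{Strictly stable solutions in uniformly convex planar domains may have nonconvex superlevel sets}, arXiv:2607.06031.

\bibitem{Zh2} Y.~R.-Y. Zhang, \emph{A short survey on the convexity of level sets for divergence-form elliptic equations}, arXiv:2610.39391.

\end{thebibliography}

\end{document}
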